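\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\RRec}{\operatorname{RRec}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bdsup}{\overline{\operatorname{Bd}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}[2]{\langle #1 , #2 \rangle}

\begin{document}

\begin{center}
{\LARGE\bf A soft approach to the set of recurrent vectors}
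\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
L\'opez-Mart\'inez and Menet proved that every separable infinite-dimensional Banach space carries a recurrent operator whose set of recurrent vectors is not dense lineable. We give a short and self-contained proof, valid for real and complex scalars at once, in which Riesz's lemma and Baire's theorem replace the construction of Aug\'e used so far. The auxiliary operator in our proof also yields their second theorem: it is cyclic, and its reiteratively recurrent vectors form a dense meager set.
\end{abstract}

\section{Introduction}

Let $X$ be a {\em separable infinite-dimensional Banach space} over $\KK=\RR$ or $\CC$. A vector $x\in X$ is {\em recurrent} for a continuous map $T:X\longrightarrow X$ if
\[
\inf_{n\geq 1}\|T^nx-x\|=0,
\]
or equivalently, if some subsequence of $(T^nx)_{n\geq 1}$ converges to $x$. We write $\Rec(T)$ for the set of these vectors. An {\em operator}, by which we mean a continuous linear map, is {\em recurrent} when $\Rec(T)$ is dense. The systematic study of such operators goes back to Costakis, Manoussos and Parissis \cite{CMP}.

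The hypercyclic vectors of a hypercyclic operator, together with $0$, always contain a dense vector subspace. Grivaux, L\'opez-Mart\'inez and Peris asked about the analogous property for recurrence.

\begin{question}[\textbf{\cite{GLP}}]\label{Q:1}
If $T$ is a recurrent operator, must $\Rec(T)$ be {\em dense lineable}, that is, must it contain a dense vector subspace?
\end{question}

They also asked about a stronger form of recurrence, introduced in \cite{BGLP}. A vector $x$ is {\em reiteratively recurrent} if, for each neighbourhood $U$ of $x$, the set $\Nc_T(x,U):=\{n\geq 1 \ ; \ T^nx\in U\}$ has positive upper Banach density. This density is defined for $J\subset\NN$ by
\[
\Bdsup(J):=\limsup_{N\to\infty}\ \max_{m\geq 0}\frac{\#(J\cap[m+1,m+N])}{N}.
\]
The set of these vectors is denoted by $\RRec(T)$, and $T$ is {\em reiteratively recurrent} when it is dense. Recall also that $T$ is {\em cyclic} if some orbit $\{T^nx \ ; \ n\geq 0\}$ has dense linear span.

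\begin{question}[\textbf{\cite{GLP}}]\label{Q:2}
If an operator $T$ is reiteratively recurrent and cyclic, must $\RRec(T)$ be co-meager?
\end{question}

L\'opez-Mart\'inez and Menet \cite{LM} showed that both answers are negative on every space $X$. For Question~\ref{Q:1} they adapt, following \cite{GLP}, a construction of Aug\'e \cite{Auge}. It requires a bounded biorthogonal system, supplied by the Ovsepian--Pe\l czy\'nski theorem, a specially designed sequence of functionals, roots of unity whose orders are tuned to these functionals, and upper and lower estimates for geometric sums of these roots. Real spaces need a further adaptation. The complex case was obtained again by Arbieto and Saavedra \cite{AS}. It also follows from results of Aug\'e and Tapia-Garc\'ia on asymptotically separated sets, by the argument of Saavedra and Stadlbauer in \cite[Section~3.1]{SS}. That deduction is brief, but the results it quotes rest on the same construction.

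Our purpose is to show that this construction can be avoided. From \cite{Auge,GLP,LM} we keep the triangular form of the operator,
\[
T(y,s,t)=(Sy+sa+tb,\,s,\,t)\qquad\text{on } X=Y\oplus\KK^2,
\]
and from \cite{LM} the final observation that every dense subspace meets $Y\times\{(0,1)\}$. The difference is that $S$, $b$ and $a$ are no longer fitted to one another by estimates. They are chosen in turn, using two general facts about the affine maps $y\mapsto Sy+w$:
\begin{enumerate}[--]
\item if $I-S$ is compact, then for {\em some} $w$ all orbits tend to infinity, and this gives $b$;
\item if $S$ is recurrent and $I-S$ has dense range, then $y$ is recurrent for a {\em generic} pair $(y,w)$, and this gives $a$.
\end{enumerate}

We answer Question~\ref{Q:1} in this way in Section~\ref{Sec:2}. In Section~\ref{Sec:3} we check that the operator $S$ itself answers Question~\ref{Q:2}, and Section~\ref{Sec:4} discusses the scope of the method.

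\subsection{Notation and an auxiliary operator}\label{Sec:1.1}

Let $Y$ be any separable infinite-dimensional Banach space, and take a linearly independent sequence $(x_k)_{k\in\NN}$ with dense span in $Y$. Following the classical procedure of Markushevich, set recursively $e_k:=x_k-\sum_{j<k}\ep{e_j^*}{x_k}e_j$ and use the Hahn--Banach theorem to choose $e_k^*\in Y^*$ with $\ep{e_k^*}{e_j}=\delta_{k,j}$ for $j\leq k$. Then $\ep{e_k^*}{e_j}=\delta_{k,j}$ for all $j$ and $k$, and
\[
c_{00}:=\lspan\{e_k \ ; \ k\in\NN\}
\]
is dense in $Y$. No bound on the norms of $e_k$ or $e_k^*$ will be needed.

Let $P_ky:=\ep{e_{2k-1}^*}{y}e_{2k-1}+\ep{e_{2k}^*}{y}e_{2k}$, which is a projection onto $E_k:=\lspan\{e_{2k-1},e_{2k}\}$, and let $R_k:E_k\longrightarrow E_k$ have the matrix
\[
\begin{pmatrix}\cos\theta_k&-\sin\theta_k\\ \sin\theta_k&\cos\theta_k\end{pmatrix},\qquad \theta_k:=\frac{\pi}{m_k},
\]
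in the basis $(e_{2k-1},e_{2k})$. Here the integers $2\leq m_1<m_2<\cdots$ are taken so large that $\|(R_k-I)P_k\|\leq 2^{-k}$. We define
\begin{equation}\label{eq:S}
S:=I+\sum_{k\in\NN}(R_k-I)P_k .
\end{equation}
This operator agrees with $R_k$ on $E_k$, and it has the following properties:
\begin{enumerate}[(a)]
\item $I-S$ is compact, being a norm limit of finite-rank operators;
\item every vector of $c_{00}$ is periodic for $S$, since $R_k^{2m_k}=I$;
\item $(I-S)(c_{00})=c_{00}$, since $\det(I-R_k)=2-2\cos\theta_k\neq 0$.
\end{enumerate}

\section{Recurrent operators with no dense subspace of recurrent vectors}\label{Sec:2}

In this section we give the new proof of the answer to Question~\ref{Q:1}.

\begin{theorem}[\textbf{\cite[Theorem~2.1]{LM}}]\label{The:1}
On every real or complex separable infinite-dimensional Banach space $X$ there is a recurrent operator $T$ such that $\Rec(T)$ is not dense lineable.
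\end{theorem}

Fix a closed subspace $Y\subset X$ of codimension two and identify $X$ with the isomorphic space $Y\oplus\KK^2$. Let $S:Y\longrightarrow Y$ be the operator \eqref{eq:S}, of which we will use only (a), (b) and (c). For $w\in Y$ consider the affine map $S_wy:=Sy+w$, whose iterates are
\begin{equation}\label{eq:iterates}
S_w^ny=S^ny+\sum_{j=0}^{n-1}S^jw .
\end{equation}
Affine maps over a sequence of rotations go back to Edelstein \cite{Edelstein}, who used one to produce an isometry of $\ell^2$ with an unbounded recurrent orbit.

\subsection{Choosing the vectors $b$ and $a$}

Up to a compact term, $S_w^ny$ is equal to $y+nw$. All orbits will therefore escape if $w$ is approximated slowly enough by suitable finite-dimensional subspaces. We find such a vector by the gliding hump argument behind the easy form of Bernstein's lethargy theorem \cite{Bernstein}, with the constants of Sokal's proof of the uniform boundedness principle \cite{Sokal}. For related results on orbits of linear maps see \cite{MV}.

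\begin{lemma}\label{Lem:b}
There is $b\in Y$ such that $\|S_b^ny\|\to\infty$ for every $y\in Y$.
\end{lemma}
\begin{proof}
By (a) every $S^j-I$ is compact, so \eqref{eq:iterates} can be written as
\[
S_w^ny=y+nw+C_n(y,w)
\]
with $C_n:Y\oplus Y\longrightarrow Y$ a compact operator. We choose recursively finite-dimensional subspaces $F_k\subset Y$ and vectors $y_k\in Y$, $k\geq 1$. The images of the ball $\{\|y\|+\|w\|\leq 1\}$ under $C_1,\dots,C_{4^k}$ are covered by finitely many balls of radius $1$. Let $F_k$ be spanned by their centres and by $y_1,\dots,y_{k-1}$. By homogeneity,
\[
\dist(C_n(y,w),F_k)\leq\|y\|+\|w\|\qquad\text{for all } y,w\in Y \text{ and } n\leq 4^k.
\]
Since $F_k$ is finite-dimensional, Riesz's lemma gives $y_k$ with $\|y_k\|=\dist(y_k,F_k)=1$.

Set $b:=\sum_{k\geq 1}3^{-k}y_k$. The seminorm $\dist(\cdot,F_k)$ is dominated by the norm and vanishes at $y_1,\dots,y_{k-1}$, so $\dist(b,F_k)\geq 3^{-k}-\sum_{j>k}3^{-j}=3^{-k}/2$. Hence, for $y\in Y$ and $4^{k-1}\leq n\leq 4^k$,
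\[
\|S_b^ny\|\geq\dist(S_b^ny,F_k)\geq n\dist(b,F_k)-2\|y\|-\|b\|\geq\frac18\left(\frac43\right)^k-2\|y\|-\|b\|,
\]
and the right-hand side tends to infinity with $k$.
\end{proof}

With $b$ fixed, the second vector comes from Baire's theorem.

\begin{lemma}\label{Lem:a}
There is $a\in Y$ such that $D:=\{(y,q)\in Y\times\KK \ ; \ y\in\Rec(S_{a+qb})\}$ is dense in $Y\times\KK$.
\end{lemma}
\begin{proof}
By \eqref{eq:iterates} the vector $S_w^ny$ depends continuously on $(y,w)$, so
\[
G:=\{(y,w) \ ; \ y\in\Rec(S_w)\}=\bigcap_{k\geq 1}\bigcup_{n\geq 1}\left\{(y,w) \ ; \ \|S_w^ny-y\|<\tfrac1k\right\}
\]
is a $G_\delta$-subset of $Y\times Y$. It is dense because it contains $c_{00}\times c_{00}$. Indeed, given $y,w\in c_{00}$, use (c) to write $w=p-Sp$ with $p\in c_{00}$. Then $S_w^ny=p+S^n(y-p)$, which by (b) equals $y$ for some $n\geq 1$.

Let $(z_j,q_j)_{j\in\NN}$ be a dense sequence in $Y\times\KK$. By Baire's theorem there is a point
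\[
(z,a)\in\bigcap_{j\in\NN}\big(G-(z_j,q_jb)\big).
\]
Then $(z+z_j,a+q_jb)\in G$ for all $j$, so $D$ contains the dense sequence $(z+z_j,q_j)_{j\in\NN}$.
\end{proof}

\subsection{The operator $T$ and its recurrent vectors}

\begin{proof}[Proof of Theorem~\ref{The:1}]
Define $T$ on $X=Y\oplus\KK^2$ by $T(y,s,t):=(Sy+sa+tb,s,t)$, so that
\[
T^n(y,s,t)=(S_{sa+tb}^n\,y,\,s,\,t).
\]
For each $(y,q)\in D$ the vector $(y,1,q)$ is recurrent for $T$, and so are its scalar multiples. By Lemma~\ref{Lem:a} the closure of $\Rec(T)$ thus contains every $(y,s,t)$ with $s\neq 0$. Hence $T$ is recurrent.

Now let $Z$ be a dense vector subspace of $X$. Its projection to $\KK^2$ is a dense subspace of $\KK^2$, and so it is all of $\KK^2$. Therefore $Z$ contains a vector of the form $(y,0,1)$. The orbit of this vector tends to infinity by Lemma~\ref{Lem:b}, so $Z\not\subset\Rec(T)$.
\end{proof}

\begin{remark}
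It is noted in \cite{LM} that $T$ can even be taken {\em $\AP$-recurrent}: for a dense set of vectors $x$, the set $\Nc_T(x,U)$ contains arbitrarily long arithmetic progressions for every neighbourhood $U$ of $x$. To recover this, replace $G$ in the proof of Lemma~\ref{Lem:a} by
\[
\bigcap_{k\geq 1}\bigcup_{n\geq 1}\left\{(y,w) \ ; \ \|S_w^{\ell n}y-y\|<\tfrac1k \text{ for } \ell=1,\dots,k\right\},
\]
which is again a $G_\delta$-set containing $c_{00}\times c_{00}$. The scalar multiples of the vectors $(z+z_j,1,q_j)$ then have the required property.
\end{remark}

\section{Cyclic operators with a dense meager set of reiteratively recurrent vectors}\label{Sec:3}

We turn to the answer to Question~\ref{Q:2}.

\begin{theorem}[\textbf{\cite[Theorem~3.1]{LM}}]\label{The:2}
On every real or complex separable infinite-dimensional Banach space $X$ there is a reiteratively recurrent and cyclic operator $S$ such that $\RRec(S)$ is meager.
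\end{theorem}

We use the operator of Subsection~\ref{Sec:1.1} with $Y=X$. Before choosing the integers $m_k$, we multiply each $e_k^*$ by a positive constant and divide $e_k$ by the same constant, so as to have
\begin{equation}\label{eq:norms}
\|e_{2k-1}^*\|=1\quad\text{and}\quad\|e_{2k}^*\|=k\qquad\text{for all } k\in\NN.
\end{equation}
The theorem follows from the next two propositions. The use of periodic blocks and the final counting argument come from \cite{LM}, which builds on \cite[Example~2.4]{BGLP}. The rescaling \eqref{eq:norms} allows plain rotations to replace both the triangular complex blocks and the $4\times4$ real blocks used there.

\begin{proposition}
The operator $S$ is reiteratively recurrent and cyclic.
\end{proposition}
\begin{proof}
Periodic vectors are reiteratively recurrent, so the first claim follows from (b). For the second, choose $c_k>0$ with $\sum_k c_k(\|e_{2k-1}\|+\|e_{2k}\|)<\infty$ and let $x:=\sum_kc_ke_{2k-1}$. Then
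\[
S^nx=\sum_{k\in\NN}c_k\big(\cos(n\theta_k)e_{2k-1}+\sin(n\theta_k)e_{2k}\big).
\]
The angles $\theta_k$ are distinct and lie in $(0,\pi)$, so the sequences $(\sqrt2\cos(n\theta_k))_n$ and $(\sqrt2\sin(n\theta_k))_n$, $k\in\NN$, are orthonormal with respect to the mean $\lim_N\frac1N\sum_{n=1}^N$. By dominated convergence, for each $j\in\NN$,
\[
\frac2N\sum_{n=1}^N\cos(n\theta_j)S^nx\longrightarrow c_je_{2j-1}\qquad\text{and}\qquad\frac2N\sum_{n=1}^N\sin(n\theta_j)S^nx\longrightarrow c_je_{2j}.
\]
Thus the closed linear span of the orbit of $x$ contains $c_{00}$, and it is equal to $X$.
\end{proof}

\begin{proposition}
The reiteratively recurrent vectors of $S$ form a meager set.
\end{proposition}
\begin{proof}
By \eqref{eq:norms} and the Banach--Steinhaus theorem, $M:=\{x\in X \ ; \ \sup_k|\ep{e_{2k}^*}{x}|<\infty\}$ is meager. We show that $\RRec(S)\subset M$. Fix $x\notin M$ and let $U$ be the open ball of centre $x$ and radius $1$. From $P_kS^n=R_k^nP_k$ we get
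\[
\ep{e_{2k-1}^*}{S^nx}=\cos(n\theta_k)\ep{e_{2k-1}^*}{x}-\sin(n\theta_k)\ep{e_{2k}^*}{x}.
\]
Since $\|e_{2k-1}^*\|=1$, it follows that for all $k\in\NN$ and $n\in\Nc_S(x,U)$,
\[
|\sin(n\theta_k)|\cdot|\ep{e_{2k}^*}{x}|\leq\|S^nx\|+\|x\|\leq 2\|x\|+1 .
\]
Given $\eps>0$, use $x\notin M$ to pick $k$ with $m_k\geq 1/\eps$ and $|\ep{e_{2k}^*}{x}|\geq(2\|x\|+1)/\eps$. Every $n\in\Nc_S(x,U)$ then satisfies
\[
\frac{2}{m_k}\dist(n,m_k\ZZ)\leq\left|\sin\frac{\pi n}{m_k}\right|\leq\eps .
\]
So $\Nc_S(x,U)$ meets at most $\eps m_k+1$ residue classes modulo $m_k$, and $\Bdsup(\Nc_S(x,U))\leq\eps+1/m_k\leq 2\eps$. As $\eps$ is arbitrary, $x\notin\RRec(S)$.
\end{proof}

\section{Closing comments and open problems}\label{Sec:4}

The rotations play no special role in Section~\ref{Sec:2}. The proof works for {\em every} recurrent operator $S$ on $Y$ such that $I-S$ is compact and has dense range. Lemma~\ref{Lem:b} uses only compactness, and in Lemma~\ref{Lem:a} the set $G$ is still dense because it contains all the pairs $(p+r,\,p-Sp)$ with $p\in Y$ and $r\in\Rec(S)$. Each such $S$ therefore extends, by adding two dimensions, to a counterexample to Question~\ref{Q:1}. On the other hand, the method does not describe $\Rec(T)$ exactly, as the results of Aug\'e and Tapia-Garc\'ia recalled in \cite[Section~3.1]{SS} do for their operators.

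Our operator also shows that $T\oplus T$ need not be recurrent when $T$ is, a fact proved in \cite{GLP} and \cite{SS} with Aug\'e's construction. Indeed, the pairs $(x_1,x_2)\in X\oplus X$ whose projections to $\KK^2$ are linearly independent form a non-empty open set. If one of them were recurrent for $T\oplus T$, then $\lspan\{x_1,x_2\}$ would lie in $\Rec(T)$, although it contains a vector of the form $(y,0,1)$.

Finally, it is asked in \cite[Section~4]{LM} whether $\RRec(T)$ is dense lineable whenever it is dense, and likewise for $\mathcal U$-frequent, frequent and uniform recurrence. We do not settle these problems. Lemma~\ref{Lem:a} depends on a dense set of recurrent points being automatically co-meager, and Theorem~\ref{The:2} shows that this fails for reiterative recurrence.

\end{document}
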